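\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{\bf The exact Erd\H{o}s--P\'osa threshold for clique minors\\ in graphs of large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for $p\ge5$ and $k\ge p^2/4+O(p\sqrt{\log p})$, every graph of minimum degree at least $k(p-3)-s(p)+3$ has either $k$ disjoint $K_p$ minors or $O_p(k\log k)$ vertices meeting all its $K_p$ minors. Here $s(p)=p-3$ for $p\le7$, and otherwise $s(p)$ is three times the orientable genus of $K_p$. The degree bound is exact, even if degree is replaced by connectivity, and the order $k\log k$ is optimal. This sharpens a theorem of Diestel, Kawarabayashi and Wollan. For every other connected non-planar graph we determine the threshold up to an additive constant.
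\end{abstract}

\section{Introduction}

A class $\mathcal C$ of graphs is said to have the \emph{Erd\H{o}s--P\'osa property} if, in every graph without $k$ disjoint subgraphs from $\mathcal C$, all such subgraphs can be met by a number of vertices bounded in terms of $k$. Erd\H{o}s and P\'osa \cite{EP} proved this for cycles, with a bound of optimal order $k\log k$.

A \emph{model} of a graph $H$ in $G$ is a family of disjoint connected \emph{branch sets}, one for each vertex of $H$, such that the branch sets of adjacent vertices are joined by an edge. Robertson and Seymour \cite{RS5} showed that the models of $H$ have the Erd\H{o}s--P\'osa property exactly when $H$ is planar. The bound is then $O(k\log k)$, by Cames van Batenburg, Huynh, Joret and Raymond \cite{CHJR}. For non-planar $H$ one can relax disjointness \cite{Liu}, exclude suitable minors from $G$ \cite{PPTW,PPTW2}, or ask that $G$ be highly connected.

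Diestel, Kawarabayashi and Wollan \cite{DKW} took the last route. They proved that in a $(k(p-3)+14p+14)$-connected graph without $k$ disjoint $K_p$ models, some $f(p,k)$ vertices meet all $K_p$ models. Their $f$ grows at least exponentially in $k$. They also showed that connectivity $k(p-3)-\frac12(p-3)(p-4)-6$ does not suffice. We know of no later improvement of these bounds.

We close the gap between the two connectivity bounds for all large $k$, replace connectivity by minimum degree, and find the optimal order of $f$. Put
\[
s(p)=\begin{cases}p-3&\text{if }5\le p\le7,\\ 3\lceil (p-3)(p-4)/12\rceil&\text{if }p\ge8.\end{cases}
\]

\begin{theorem}\label{main}
There is an absolute constant $C$, and for every $p\ge5$ a constant $C_p$, such that for all $k\ge1$ every graph $G$ with
\[
\delta(G)\ge\max\big\{\,k(p-3)-s(p)+3,\ \ k(p-4)+Cp\sqrt{\log p}\,\big\}
\]
contains $k$ disjoint $K_p$ models or has a set of at most $C_pk\log k$ vertices that meets all its $K_p$ models.
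\end{theorem}

Our second result shows how little room is left. Write $\tau(G)$ for the least number of vertices that meet all models in $G$ of the graph under consideration, here $K_p$. Write $kH$ for the disjoint union of $k$ copies of $H$.

\begin{theorem}\label{tight}
Let $p\ge5$ and $k\ge2$. Among the graphs with no $kK_p$ minor, $\tau$ is unbounded on each of the following classes:
\begin{itemize}
\item[\rm(i)] the $(k(p-3)-s(p)+2)$-connected graphs, if $k(p-3)>s(p)$;
\item[\rm(ii)] the $(k(p-3)-s(p)+3)$-connected graphs, if $p\ge8$ and $k<s(p)/3$;
\item[\rm(iii)] the graphs of minimum degree at least $c_0p\sqrt{\log p}$, for an absolute constant $c_0>0$.
\end{itemize}
Moreover, for fixed $p$ and all large $k$ there are $\lceil k(p-\frac52)\rceil$-connected graphs with no $kK_p$ minor and $\tau=\Omega_p(k\log k)$.
\end{theorem}

Thus for $k\ge s(p)+Cp\sqrt{\log p}$, the least connectivity that bounds $\tau$ in graphs with no $kK_p$ minor is exactly $k(p-3)-s(p)+3$. For $p=5,6,7,8$ this is $2k+1$, $3k$, $4k-1$ and $5k-3$. By (ii), this range of $k$ is best possible up to a factor of $3+o(1)$ as $p$ grows.

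We do not determine the exact threshold for smaller $k$, and for $k<Cp\sqrt{\log p}$ our degree bound may exceed the connectivity assumed in \cite{DKW}. These are finitely many values of $k$ for each $p$, so the theorem of \cite{DKW} itself holds with $f(p,k)=O_p(k\log k)$.

The method applies to other graphs too. For $I\subseteq V(H)$, let $H/I$ arise from $H$ by identifying $I$ to one vertex, with $H/\emptyset=H$. Let $a(H)$ be the least size of a set $I$ for which $H/I$ is planar, so that $a(K_p)=p-3$. Let $\gamma(H)$ be the orientable genus of $H$.

\begin{theorem}\label{general}
Let $H$ be a connected non-planar graph on $p$ vertices. Every graph of minimum degree at least $ka(H)+Cp\sqrt{\log p}$ has $k$ disjoint $H$ models or $O_H(k\log k)$ vertices meeting all its $H$ models. For $k>\gamma(H)$, connectivity $(k-\gamma(H))a(H)+2$ does not bound $\tau$ in graphs with no $kH$ minor.
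\end{theorem}

We need a little notation. Logarithms have base 2. A graph $G$ has $|G|$ vertices and $\|G\|$ edges, and $N(B)$ is the set of vertices outside $B$ with a neighbour in $B$. If some vertices of a graph $\Gamma$ are designated as \emph{terminals}, a model of $\Gamma$ is \emph{$R$-rooted} if the branch set of each terminal contains a specified vertex of $R$, its \emph{root}. All vertices of a complete graph are terminals. The terminals of the \emph{$\nu$-grid}, the $\nu\times\nu$ grid, form its top row. For graphs on surfaces we follow \cite{MT}.

Several ideas come from earlier work. Completing a planar part to a clique by common neighbours, and the construction behind Theorem~\ref{tight}(i), are from \cite{DKW}. Removing logarithmically small models to obtain the bound $k\log k$ is from \cite{EP,CHJR}. Lemma~\ref{rooting} extends the rooted grid theorem of Marx, Seymour and Wollan \cite{MSW} to surfaces. The last step of Lemma~\ref{local} is the protrusion decomposition of Kim et al.\ \cite{Kim}, and Lemma~\ref{partition} uses the star contractions of Czygrinow, Ha\'n\'ckowiak and Wawrzyniak \cite{CHW}.

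In Section~\ref{sec:proof} we reduce the upper bounds to three theorems. Section~\ref{sec:tools} collects the results on dense graphs and excluded minors that we use. Sections \ref{sec:root} and~\ref{sec:pieces} contain the main lemmas, and the three theorems are proved in Sections \ref{sec:dec}--\ref{sec:save}. The lower bounds are in Section~\ref{sec:tight}.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Fix a connected non-planar graph $H$, and put $p=|H|$, $a=a(H)$ and $s=s(p)$. For Theorem~\ref{main} we take $H=K_p$. A graph is \emph{$H$-free} if it has no $H$ minor. Constants may depend on $H$, but not on $k$ or $G$.

Most of our models will consist of a planar part, found in one piece of $G$, and $a$ common neighbours of its roots. A root of degree 3 in its piece has $\delta(G)-3$ neighbours to offer, which explains the term $+3$. A few models will have a non-planar part and need fewer such neighbours, which explains the term $-s$.

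Let $d\ge p$ be the integer from Lemma~\ref{dense}; average degree $d$ forces a $K_p$ minor. Put
\[
D=2d+2,\qquad \ell_0=\lceil 2D/(p-3)\rceil,\qquad b=d+p\ell_0,\qquad k_1=4b+5D.
\]
Since $p\ell_0\le5D+p$, we have $k_1=O(p\sqrt{\log p})$. Choose $C$ so that $Cp\sqrt{\log p}\ge k_1$ for all $p$. Let $\nu\ge p\,(p(p+b+D))^p$ be large enough for Observation~\ref{grid} to apply to the $\nu$-grid and all graphs on $p$ vertices.

Let $U$ be a graph and $\partial\subseteq V(U)$. Write $R(U)$ and $R_3(U)$ for the sets of vertices outside $\partial$ whose degree in $U$ is at most $D$ and at most 3, respectively. A \emph{frame} is an $R(U)$-rooted $K_4$ model in $U$ together with $\nu$ vertices of $R(U)$ outside that model. Call $(U,\partial)$ \emph{rich} if
\begin{itemize}
\item $U$ contains an $R(U)$-rooted model of the $\nu$-grid, and
\item $U$ contains an $R_3(U)$-rooted model of the $\nu$-grid or a frame.
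\end{itemize}

A \emph{piece} of a graph $G'$ is a triple $(U,\partial,A)$ as follows. The graph $U$ is a connected $H$-free induced subgraph of $G'$, and $(U,\partial)$ is rich. The set $A$ consists of fewer than $d$ vertices outside $U$, and all neighbours in $G'$ of vertices of $U-\partial$ lie in $V(U)\cup A$. Pieces are \emph{disjoint} if their graphs $U$ avoid each other and all their sets $A$. The sets $A$ may overlap.

The first theorem finds many pieces. It needs no assumption on degrees.

\begin{theorem}\label{dec}
There is a constant $L$ such that, for $k\ge2$, every graph $G$ with no $kH$ minor has sets $Z\subseteq X\subseteq V(G)$ and a union $G'$ of components of $G-X$ with these properties:
\begin{itemize}
\item[\rm(i)] $|Z|\le2pk$, $|X|\le Lk\log k$, and $G-Z$ has no $K_{p,p}$ subgraph;
\item[\rm(ii)] $\tau(G')\ge\tau(G)-|X|$, and all subgraphs of $G'$ have average degree less than $d$;
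\item[\rm(iii)] $G'$ has at least $\tau(G')/L$ disjoint pieces, each with $|\partial|\le L$.
\end{itemize}
\end{theorem}

The second turns pieces into models.

\begin{theorem}\label{assembly}
Let $k\ge1$ and $X\subseteq V(G)$. Suppose that $G-X$ has at least $\ell_0(d+1)|X|+2k$ disjoint pieces, and that in each of them every vertex of $U-\partial$ has degree at least $c$ in $G$. Then $G$ has a $kH$ minor if
\begin{itemize}
\item[\rm(a)] $c\ge ka+D$, or
\item[\rm(b)] $H=K_p$ and $c\ge\max\{k(p-3)+3,\ k(p-4)+k_1\}$.
\end{itemize}
\end{theorem}

The third supplies the models that save $s$ vertices.

\begin{theorem}\label{save}
Let $H=K_p$. There is a constant $L'$ such that the following holds. Let $G,Z,X,G'$ be as in Theorem~\ref{dec}, with $\delta(G)\ge k(p-4)+k_1$. Let $Y\subseteq V(G')$ satisfy $\tau(G')\ge2|Y|+L'k$, and let $G''$ be the union of the components of $G'-Y$ that have a $K_p$ minor. Then there are integers $m\ge4$ and $q$ with $q(m-3)\ge s$ such that $G[V(G'')\cup Z]$ contains $\min\{q,k\}$ disjoint $K_p$ models, each with exactly $p-m$ vertices in $Z$.
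\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} and of the upper bound in Theorem \ref{general}, assuming Theorems \ref{dec}--\ref{save}]
Let $G$ satisfy the degree condition and have no $kH$ minor. If $k=1$ then $\tau(G)=0$, so let $k\ge2$. Apply Theorem~\ref{dec} and put $M=\ell_0(d+1)|X|+2k$. If $\tau(G')<2(L+d)M+L'k$, then $\tau(G)=O(k\log k)$ and we are done. (For Theorem~\ref{general}, read $L'=0$.) Otherwise choose $M$ disjoint pieces of $G'$ with $|\partial|\le L$. They are also pieces of $G-X$. In the setting of Theorem~\ref{general}, Theorem~\ref{assembly}(a) now gives a contradiction.

For Theorem~\ref{main}, let $Y$ be the union of the sets $\partial\cup A$ of these pieces, so that $|Y|\le(L+d)M$. Apply Theorem~\ref{save}. As $G$ has no $kK_p$ minor, $q<k$. Each $U-\partial$ is a union of $H$-free components of $G'-Y$. Hence $G''$ avoids all the graphs $U$ and sets $A$.

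Delete the $q$ models from $G$. A vertex of $U-\partial$ loses at most $q(p-m)$ neighbours, and
\[
q(p-m)\le\min\{q(p-3)-s,\ q(p-4)\}.
\]
So Theorem~\ref{assembly}(b) applies to the remaining graph, with $k-q$ in place of $k$. It gives $k-q$ further models, a contradiction.
\end{proof}

\section{Dense graphs and excluded minors}\label{sec:tools}

\begin{lemma}\label{dense}
There are an integer $d\ge p$ with $d=O(p\sqrt{\log p})$ and a constant $L_0\ge1$ such that:
\begin{itemize}
\item[\rm(i)] every graph of average degree at least $d$ has a $K_p$ minor;
\item[\rm(ii)] if such a graph has no $kK_p$ minor, where $k\ge2$, then it has a $K_p$ model with at most $L_0\log k$ vertices;
\item[\rm(iii)] every graph of average degree at least $2\ell(d+1)$ has an $\ell K_p$ minor.
\end{itemize}
\end{lemma}

\begin{proof}
By Montgomery \cite[Theorem 1]{Mon} and the bound of Kostochka and Thomason \cite{Kos,Tho}, there is an integer $d_0\ge p$ of order $p\sqrt{\log p}$ such that every $n$-vertex graph of average degree at least $d_0$ has a $K_p$ model with $O_p(\log n)$ vertices. Put $d=2d_0$. This gives (i).

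For (ii), let $\psi(n)=n-\frac12n^{2/3}$. Take a minimal non-empty subgraph $J$ with $\|J\|\ge d_0\psi(|J|)$, and put $n=|J|$. Its average degree is at least $d_0$, so it suffices to show that $n<10^6(kp)^9$.

Suppose not. As $J$ has no $K_{kp}$ minor, the separator theorem of Alon, Seymour and Thomas \cite{AST} gives a separation of order at most $(kp)^{3/2}n^{1/2}\le0.1n^{2/3}$ with at most $2n/3$ vertices strictly on either side. The sizes $n_1,n_2$ of its sides satisfy $n/3\le n_i<n$ and $n\le n_1+n_2\le n+0.1n^{2/3}$. By concavity, $n_1^{2/3}+n_2^{2/3}\ge1.2n^{2/3}$. The minimality of $J$ now gives $\|J\|<d_0(\psi(n_1)+\psi(n_2))\le d_0\psi(n)$, a contradiction.

For (iii), pass to a subgraph of minimum degree at least $\ell(d+1)$. Stiebitz \cite{Sti} proved that a graph of minimum degree at least $x+y+1$ splits into two graphs of minimum degree at least $x$ and $y$. Repeated use of this gives $\ell$ disjoint subgraphs to which (i) applies.
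\end{proof}

We shall use three standard counting arguments.

\begin{observation}\label{count}
Consider a bipartite graph with classes $V$ and $W$.
\begin{itemize}
\item[\rm(i)] If its average degree is less than $d$ and all vertices of $V$ have degree at least $d$, then $|V|\le|W|$.
\item[\rm(ii)] Suppose that $V\ne\emptyset$, that all vertices of $V$ have degree at least $u\ge i\ge1$, and that $|W|\le\lambda u$. Then some $i$ vertices of $W$ have at least $|V|/(\lambda i)^i$ common neighbours.
\item[\rm(iii)] There is a graph $J$ on $W$ whose edges correspond to distinct vertices of $V$ adjacent to both their ends, such that the neighbourhood of every other vertex of $V$ is a clique in $J$.
\end{itemize}
\end{observation}

\begin{proof}
For (i), count edges. For (ii), each vertex of $V$ is complete to at least $(u/i)^i$ of the at most $(\lambda u)^i$ subsets of $W$ of size $i$. For (iii), go through $V$ and let each vertex add a missing edge to its neighbourhood if it can.
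\end{proof}

A \emph{cross} on four consecutive vertices $v_1,\dots,v_4$ of a path or cycle consists of the edges $v_1v_3$ and $v_2v_4$. The \emph{shallow vortex grid} $\mathcal S_r$ of Thilikos and Wiederrecht \cite{TW} is the Cartesian product of a $4r$-cycle and an $r$-vertex path, with $r$ disjoint crosses added to its first cycle.

A graph is \emph{Kuratowski-connected} if the following holds for every separation $(A,B)$ of order at most 3 in which both $A\setminus B$ and $B\setminus A$ have a component adjacent to all of $A\cap B$: one of the two sides can be drawn in a disc with $A\cap B$ on the boundary. Complete graphs have this property. So does $\mathcal S_r$ for $r\ge4$, since at most three vertices can only cut off a single vertex of degree 3 from it.

We use the following theorem of Paul, Protopapas, Thilikos and Wiederrecht \cite[Theorem 1.3]{PPTW}.

\begin{theorem}\label{pptw}
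Let $\mathcal Z$ be a finite set of non-planar Kuratowski-connected graphs, none a minor of another, at least one of which is a minor of a shallow vortex grid. There are one or two surfaces, in each of which some member of $\mathcal Z$ embeds, with the following property. Let $q\ge1$, and for each of these surfaces $\Sigma$ let $F_\Sigma$ be a graph embeddable in $\Sigma$. Then there is an integer $\theta$ such that every graph has some $F_\Sigma$ as a minor, or has $q$ disjoint models of a member of $\mathcal Z$, or has at most $\theta$ vertices meeting all models of all members of $\mathcal Z$.
\end{theorem}

In \cite{PPTW} the first outcome is a Dyck grid of $\Sigma$ of any prescribed order. A large enough Dyck grid has $F_\Sigma$ as a minor \cite{GH,TW2}, which gives the form above.

\begin{corollary}\label{unavoid}
Let $H=K_p$ with $p\ge8$, and put $h=s/3$. Let $F_1$ embed in the orientable surface of genus $h$, let $F_2$ embed in the sphere with $2h-1$ crosscaps, and let $F_3$ be a minor of a shallow vortex grid. Then there is an integer $\theta$ such that every graph with $\tau>\theta$ has $F_1$, $F_2$, $F_3$ or $hK_p$ as a minor.
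\end{corollary}

\begin{proof}
Choose $r\ge p$ so that $F_3$ is a minor of $\mathcal S_r$. Apply Theorem~\ref{pptw} with $q=h$ to $\mathcal Z=\{K_p,\mathcal S_r\}$, or to $\{K_p\}$ should $K_p$ be a minor of $\mathcal S_r$. A surface in which $K_p$ embeds has Euler genus at least $(p-3)(p-4)/6>2h-2$, so $F_1$ or $F_2$ embeds in it. A surface in which $\mathcal S_r$ embeds admits an embedding of $F_3$.
\end{proof}

The graphs $F_i$ will be large grids with handles, crosscaps or crosses. In the next section we choose them so that any large linkage to them can be used to root a prescribed model.

\section{Linking roots to a grid}\label{sec:root}

We start from a standard fact about planar grids.

\begin{observation}\label{grid}
Let $\Gamma$ be drawn in a disc with its terminals on the boundary. In every grid with enough rows and columns, $\Gamma$ has a model rooted at any prescribed vertices of the top and bottom rows that appear in the same cyclic order as the terminals.
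\end{observation}

Indeed, a fine grid laid over the drawing contains a model rooted at some vertices of these two rows. Menger's theorem links those to the prescribed vertices through additional rows, and by planarity the linking paths preserve the order.

\begin{lemma}\label{rooting}
Let $\Gamma$ be a graph with terminals.
\begin{itemize}
\item[\rm(i)] Suppose that $\Gamma$, together with a new vertex adjacent to all terminals, embeds in a surface $\Sigma$. Then there are an integer $j$ and subcubic graphs $F$, embeddable in $\Sigma$ and of arbitrarily large tree-width, with the following property. If a graph contains a subdivision of $F$ and $j$ disjoint paths from a set $R$ to its branch vertices, then it contains an $R$-rooted model of $\Gamma$.
\item[\rm(ii)] If every component of $\Gamma$ is $K_4$ or $K_1$, the same holds with graphs $F$ that are minors of shallow vortex grids.
\end{itemize}
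\end{lemma}

\begin{proof}
Let $m$ be the number of terminals. We begin with (i). Remove from $\Sigma$ a small open disc around the new vertex, and slide the terminals along their edges to its boundary. The resulting surface is a rectangle $\Delta$ with $g$ bands, possibly twisted, attached along $2g$ disjoint intervals of its top side. Here $g$ is the Euler genus of $\Sigma$. The intervals cut the boundary of $\Delta$ into \emph{gaps}; there is one gap if $g=0$.

For each gap we can deform the drawing of $\Gamma$ so that all terminals lie in that gap and the drawing meets each band in finitely many disjoint arcs running along it. What remains in $\Delta$ is a plane graph, in which we regard the ends of the arcs as further terminals. Let $\rho\ge1$ bound the number of arcs in all these drawings. Let $n_1$ rows and columns be enough for Observation~\ref{grid} to apply to all these plane graphs.

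Put $j=8(g+1)m^2$ and take a large square grid. In its top row choose $2g$ blocks of $(j+1)\rho$ consecutive vertices, leaving at least $m$ vertices before, between and after the blocks. For each band, join the two corresponding blocks by a matching running along the band. The resulting graph $F_0$ embeds in $\Sigma$. We claim:
\begin{equation}\label{eq:T}
\parbox{0.85\textwidth}{\em If $T\subseteq V(F_0)$ and $j/4\le|T|\le j$, then $\Gamma$ has a $T$-rooted model in a subgraph of $F_0$ consisting of $F_0-T$ and one pendant edge to each of $m$ vertices of $T$.}
\end{equation}

In each matching choose $\rho$ consecutive edges whose $2\rho$ columns avoid $T$. Choose also $n_1$ consecutive rows avoiding $T$, and let $Q$ be the subgrid they form. The set $T$ is covered by at most $2g+2$ rectangles, each at least $m$ columns wide: the part of the grid below $Q$, and the parts into which the chosen columns cut the grid above $Q$. One rectangle $\Omega$ contains at least $m^2$ vertices of $T$, and these meet at least $m$ rows or at least $m$ columns.

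Extend the columns of $\Omega$ by one vertex into $Q$. Any set of fewer than $m$ vertices misses a column of $\Omega$, and also misses a row or column of $\Omega$ that contains a vertex of $T$. By Menger's theorem there are $m$ disjoint $T$--$Q$ paths in $\Omega$. They reach $Q$ in a single gap between the chosen columns, where the bottom row counts as part of the outer gap. Apply Observation~\ref{grid} to $Q$ and the plane graph for this gap, and realize the arcs by the chosen matching edges and their columns. This proves \eqref{eq:T}.

For (ii), put $j=16m^2$, and let $q$ be the number of copies of $K_4$ in $\Gamma$. Instead of the blocks, place $(j+1)q$ consecutive disjoint crosses on the top row, with at least $m$ vertices before and after them. The columns of some $q$ consecutive crosses avoid $T$. Now \eqref{eq:T} follows as before, because one cross gives a rooted $K_4$. Indeed, take a $2\times4$ grid with top row $v_1,\dots,v_4$ and bottom row $w_1,\dots,w_4$. With a cross on its top row, it has the $K_4$ model
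\[
\{w_1,v_1,v_3\},\quad\{w_2,v_2\},\quad\{w_3\},\quad\{w_4,v_4\},
\]
which is rooted at the bottom row.

In both cases, obtain $F$ from $F_0$ by replacing each vertex $v$ with a path $F_v$ that has one vertex for each edge at $v$, in their rotation order. Then $F$ is subcubic and $|F_v|\le4$. In (i), $F$ embeds in $\Sigma$. In (ii), it consists of a plane graph and consecutive crosses on its outer boundary, so by Observation~\ref{grid} it is a minor of a shallow vortex grid.

Let $W$ be a subdivision of $F$, and identify its branch vertices with $V(F)$. Choose a set $\mathcal P$ of $j$ disjoint $R$--$V(F)$ paths with as few edges outside $W$ as possible. Let $T^*$ be the set of their last vertices. Then
\begin{equation}\label{eq:clean}
\parbox{0.85\textwidth}{\em a subdivided edge with an end $v\notin T^*$ meets no path of $\mathcal P$, except possibly one that ends at its other end.}
\end{equation}
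To see this, let $x$ be the vertex on that edge nearest to $v$ that lies on a path $P\in\mathcal P$. We could reroute $P$ from $x$ to $v$ along the edge. By the choice of $\mathcal P$, the final segment of $P$ from $x$ therefore lies in $W$, so it runs along the edge to its other end.

Apply \eqref{eq:T} to $T=\{v: F_v\text{ meets }T^*\}$. By \eqref{eq:clean}, the part of $W$ corresponding to $F_0-T$ avoids $\mathcal P$. For each pendant edge $vu$ with $u\in T$, follow $W$ from $F_v$ along this edge, and then along $F_u$ to the first vertex $u^*\in T^*$. By \eqref{eq:clean}, this route meets only the path of $\mathcal P$ ending at $u^*$. That path and the route, without its first vertex, form a branch set for $u$ that meets $R$. These branch sets are disjoint, so we obtain an $R$-rooted model of $\Gamma$.
\end{proof}

\section{Isolating pieces}\label{sec:pieces}

We first show that a graph which is not rich falls apart along small separators. The key is an edge count.

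\begin{lemma}\label{edges}
If $U$ has no $K_p$ minor and no $R$-rooted $K_4$ model, where $R\subseteq V(U)$, then $\|U\|\le2|R|+d\,|U-R|$.
\end{lemma}

\begin{proof}
Apply induction on $|U-R|$. If $R=V(U)$, then $U$ has no $K_4$ minor and the bound is well known. Otherwise let $x\notin R$. If $x$ is isolated, delete it. If not, then by Lemma~\ref{dense}(i) some neighbour $v$ of $x$ has fewer than $d$ neighbours in common with $x$. Contracting $x$ on to $v$ loses at most $d$ edges and preserves the hypotheses.
\end{proof}

\begin{lemma}\label{local}
There are constants $\kappa,t_0\ge1$ such that the following holds. If $U$ has no $K_p$ minor and $(U,\partial)$ is not rich, then there is a set $Y$ with $\partial\subseteq Y\subseteq V(U)$ and $|Y|\le\kappa|\partial|$ such that every component of $U-Y$ has at most $t_0$ neighbours in $Y$.
\end{lemma}

\begin{proof}
If $\partial=\emptyset$, take $Y=\emptyset$. So assume that $\partial\ne\emptyset$. Put $S=R(U)$ if $U$ has no $R(U)$-rooted model of the $\nu$-grid, and put $S=R_3(U)$ otherwise. In both cases there is no $S$-rooted model of the $\nu$-grid, and in the second there is no frame.

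For $B\subseteq V(U)\setminus S$ write $\beta(B)=|B\cap\partial|+|N(B)|$, and put $\kappa_1=\nu(D+1)$. We claim:
\begin{equation}\label{eq:B}
\parbox{0.85\textwidth}{\em Deleting at most $\kappa_1(\beta(B)+1)$ suitable vertices from $U[B]$ leaves a graph of tree-width at most $2$.}
\end{equation}
Let $R'=B\cap R(U)$ and $Q=B\setminus(R'\cup\partial)$. In $U'=U[B\cup N(B)]$, the vertices of $R'$ have degree at least 4 and those of $Q$ have degree greater than $D$. Choose $R_0\subseteq R'$ of size $\min\{\nu,|R'|\}$. Then $U'-R_0$ has no $(R'\setminus R_0)$-rooted $K_4$ model, since such a model would form a frame with $R_0$. (If $S=R(U)$, then $R'$ is empty.) By Lemma~\ref{edges},
\[
2|R'|+(d+1)|Q|\le\|U'\|\le\nu D+2|R'|+d(|Q|+\beta(B)).
\]
Hence $|Q|\le\nu D+d\beta(B)$. Deleting $R_0\cup Q\cup(B\cap\partial)$ from $U[B]$ leaves $U[R'\setminus R_0]$, which has no $K_4$ minor. This proves \eqref{eq:B}.

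Apply Lemma~\ref{rooting}(i) to the $\nu$-grid and the sphere. This gives $j$ and a planar subcubic graph $F$, which we choose of tree-width greater than $j+2+2j\kappa_1$. By the grid theorem \cite{RS5}, there is a constant $w\ge3$ such that every graph of tree-width at least $w$ contains a subdivision of $F$.

Choose $B^*\subseteq V(U)\setminus S$ to maximize $j|B^*\cap\partial|-|N(B^*)|$. Comparison with the empty set gives $|N(B^*)|\le j|\partial|$. We show that $U^*=U-(B^*\cup N(B^*))$ has tree-width less than $w$.

Suppose not, and let $W\subseteq U^*$ be a subdivision of $F$. By Lemma~\ref{rooting} and Menger's theorem, fewer than $j$ vertices separate $S$ from the branch vertices of $W$ in $U$. Delete them, and let $B$ be the union of the components that contain a branch vertex. Then $B\cap S=\emptyset$ and $|N(B)|<j$. The set $B'=B\cap V(U^*)$ induces a graph of tree-width greater than $2+2j\kappa_1$, because it contains all of $W$ that survives, apart from some path components.

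We have $N(B\cup B^*)\subseteq(N(B^*)\setminus B)\cup N(B)$. The choice of $B^*$ therefore implies
\[
j\,|(B\setminus B^*)\cap\partial|+|N(B^*)\cap B|\le|N(B)|<j.
\]
So $B'\cap\partial=\emptyset$. As $N(B')\subseteq N(B)\cup(N(B^*)\cap B)$, we obtain $\beta(B')<2j$. This contradicts \eqref{eq:B}.

Let $Y_1$ consist of $\partial$, $N(B^*)$ and the set given by \eqref{eq:B} for $B^*$. Then $|Y_1|=O(|\partial|)$, and $U-Y_1$ has a tree-decomposition of width less than $w$. By Observation~\ref{count}(i), $U-Y_1$ has at most $|Y_1|$ disjoint connected subgraphs with at least $d$ neighbours in $Y_1$ each. For subtrees of a tree the packing and covering numbers agree, so at most $|Y_1|$ bags meet all such subgraphs.

Root the tree, and close the set of nodes of these bags under taking lowest common ancestors. This at most doubles its size. Each component of the remaining forest is now adjacent to at most two chosen nodes. Let $Y$ be the union of $Y_1$ and the chosen bags. Then $|Y|\le(2w+1)|Y_1|$, and every component of $U-Y$ has at most $t_0=d+2w$ neighbours.
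\end{proof}

The next lemma cuts a sparse graph into parts of bounded size.

\begin{lemma}\label{partition}
For every $\varepsilon\in(0,1)$ there is an integer $r$ such that the following holds. Let $J$ be an $n$-vertex graph in which every minor with branch sets of size at most $r$ has average degree less than $d$. Then there are a set $X_1$ of at most $\varepsilon n$ vertices, each of degree greater than $1/\varepsilon$, and a partition of $V(J)\setminus X_1$ into connected sets of size at most $r$, such that
\begin{itemize}
\item at most $\varepsilon n$ edges join distinct parts, and
\item the parts with at least $d$ neighbours in $X_1$ contain at most $\varepsilon n$ vertices in total.
\end{itemize}
\end{lemma}

\begin{proof}
First consider a subgraph of maximum degree at most $\Delta$. Start from the partition into singletons and repeat the following step. Contract the parts, and weight each resulting edge by the number of edges it represents. As long as the parts have size at most $r$, we can order them so that each has fewer than $d$ earlier neighbours. Let each part select its heaviest edge to an earlier part, if it has one. The selected edges form a forest with at least $1/d$ of the total weight. A forest is a union of two star forests; merge the parts along the heavier of the two.

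Each step multiplies the number of edges between parts by at most $1-1/(2d)$. It raises the maximum size of a part from $x$ to at most $x(1+\Delta x)$. After a number of steps depending only on $d$ and $\varepsilon$, at most $\varepsilon n/2$ edges join distinct parts. The parts then have size at most $\phi(\Delta)$, for some increasing function $\phi$ with $\phi(\Delta)>\Delta$.

Put $\Delta_0=\lceil1/\varepsilon\rceil$, $\Delta_{i+1}=\lceil d\phi(\Delta_i)/\varepsilon\rceil$, $i_0=\lceil2d/\varepsilon\rceil$ and $r=\phi(\Delta_{i_0})$. The degrees in $J$ sum to less than $dn$. So for some $i<i_0$, the degrees lying in $(\Delta_i,\Delta_{i+1}]$ sum to at most $\varepsilon n/2$. Make the vertices with these degrees singleton parts. Let $X_1$ consist of the vertices of larger degree, and partition the vertices of smaller degree as above.

Then $|X_1|\le dn/\Delta_{i+1}\le\varepsilon n/\phi(\Delta_i)$. By Observation~\ref{count}(i), at most $|X_1|$ parts have $d$ or more neighbours in $X_1$. Each has at most $\phi(\Delta_i)$ vertices.
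\end{proof}

\section{Proof of Theorem \ref{dec}}\label{sec:dec}

Take $\kappa$ and $t_0$ from Lemma~\ref{local}. Put $t=t_0+d$ and $\varepsilon=1/(2^{d+3}(1+t\kappa))$. Take $r$ from Lemma~\ref{partition}, and put $L_1=t(r+2+p^2)L_0$. Note that $G$ has no $kK_p$ minor.

Let $Z$ be the vertex set of a maximal family of disjoint $K_{p,p}$ subgraphs of $G$. Each has an $H$ minor, so $|Z|\le2pk$. Starting from $G-Z$, repeat the following step while possible. Find a set $S$ of at most $L_1\log k$ vertices which, together with the $H$-free components left by its deletion, spans an $H$ minor. Delete $S$ and these components.

The process stops after fewer than $k$ steps. Let $G'$ be the final graph, and let $X$ be the union of $Z$ and all the sets $S$. Then $G-X$ is the disjoint union of $G'$ and some $H$-free graphs. As $H$ is connected, $\tau(G')\ge\tau(G)-|X|$. Moreover:
\begin{equation}\label{eq:star}
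\parbox{0.85\textwidth}{\em If $S\subseteq V(G')$ and $|S|\le L_1\log k$, then $S$ and the $H$-free components of $G'-S$ together induce an $H$-free graph.}
\end{equation}
By \eqref{eq:star} and Lemma~\ref{dense}(ii), all subgraphs of $G'$ have average degree less than $d$. With $L\ge L_1+2p$, this proves (i) and (ii).

Call $Y\subseteq V(G')$ a \emph{core} if every component of $G'-Y$ is $H$-free and has at most $t$ neighbours. The set $V(G')$ is a core. Let $Y$ be a smallest core, and put $n=|Y|$. Then $n\ge\tau(G')$, and we may assume that $n>0$.

Form a graph $\tilde G$ from $G'[Y]$ as follows. For each non-empty set that is the neighbourhood of a component of $G'-Y$, add one \emph{new} vertex adjacent to that set. It \emph{represents} all components with this neighbourhood. The graph $\tilde G$ is a minor of $G'$.

Every $K_p$ model in $\tilde G$ has more than $(r+2+p^2)L_0\log k$ vertices. Otherwise its vertices in $Y$ and the neighbours of its new vertices would form a set $S$ contradicting \eqref{eq:star}. By Lemma~\ref{dense}(ii), $\tilde G$ therefore satisfies the hypothesis of Lemma~\ref{partition}.

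Next we bound $|\tilde G|$. Let $J$ be the graph on $Y$ that Observation~\ref{count}(iii) gives for the new vertices. A $K_p$ model with $x$ vertices in $J$ needs at most $x+p^2$ edges, so it gives one with at most $2x+p^2$ vertices in $\tilde G$. Hence all subgraphs of $J$ have average degree less than $d$, again by Lemma~\ref{dense}(ii). So $J$ has at most $dn/2$ edges and at most $2^dn$ non-empty cliques. The new vertices have distinct neighbourhoods, and thus $|\tilde G|\le2^{d+1}n$.

Apply Lemma~\ref{partition} to $\tilde G$. New vertices have degree at most $t<1/\varepsilon$, so $X_1\subseteq Y$. Call an edge between distinct parts a \emph{cut edge}. For each part $P$, define the following.
\begin{itemize}
\item $U_P$ is the subgraph of $G'$ induced by $P\cap Y$ and the components represented by those new vertices of $P$ that lie on no cut edge.
\item $A_P$ is the set of neighbours of $P$ in $X_1$.
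\item $\partial_P$ is the set of vertices of $U_P$ with a neighbour in $G'$ outside $V(U_P)\cup A_P$.
\end{itemize}
Each vertex of $\partial_P$ lies in $P\cap Y$. It is an end of a cut edge, or is adjacent to a new vertex that is one. Hence $\sum_P|\partial_P|\le2t\varepsilon|\tilde G|$.

Consider a part with $|A_P|<d$. Applying \eqref{eq:star} to $S=(P\cap Y)\cup A_P$ shows that $U_P$ is $H$-free. Call $P$ \emph{good} if some component $U$ of $U_P$ gives a piece $(U,\partial_P\cap V(U),A_P)$.

If $P$ is not good, apply Lemma~\ref{local} to every component of $U_P$. This gives a set $Y_P\supseteq\partial_P$ with $|Y_P|\le\kappa|\partial_P|$. Every component of $U_P-Y_P$ has at most $t_0+d=t$ neighbours in $G'$. So $(Y\setminus P)\cup Y_P$ is a core: its deletion leaves these components and the old components outside $U_P$, whose neighbourhoods are unchanged. By the minimality of $Y$, we have $|P\cap Y|\le\kappa|\partial_P|$.

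It follows that the number of vertices of $Y$ outside good parts is at most
\[
\varepsilon|\tilde G|+\varepsilon|\tilde G|+2t\kappa\varepsilon|\tilde G|\le n/2.
\]
So there are at least $n/(2r)$ good parts. Their pieces are disjoint and have $|\partial|\le r$. With $L\ge2r$, this proves (iii).\qed

\section{Proof of Theorem \ref{assembly}}\label{sec:assembly}

For $I\subseteq V(H)$, let $H_I$ be obtained from $H$ by deleting all edges that meet $I$. Its terminals are the vertices of $I\cup N(I)$.

\begin{observation}\label{complete}
Suppose that the roots of a model of $H_I$ have $|I|$ common neighbours outside the model. Adding one of these to the branch set of each vertex of $I$ gives a model of $H$.\qed
\end{observation}

The \emph{apices} of a piece $(U,\partial,A)$ are the neighbours of $U$ in $X\cup A$. Every vertex of $R(U)$ is adjacent to at least $c-D$ apices, and every vertex of $R_3(U)$ to at least $c-3$. We build models one at a time, each from a new piece and some of its apices. A vertex of $X$ or of a set $A$ is \emph{free} while it lies in no model.

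In case (b), call a piece \emph{narrow} if it contains a frame and has at most $c+b$ apices. We first show that $k$ narrow pieces give $k$ models, each using $p-4$ apices. In a narrow piece, every vertex of $R(U)$ is adjacent to all but at most $b+D$ apices. When we come to this piece, the number of free apices adjacent to all four roots of its frame is therefore at least
\[
c-D-3(b+D)-(k-1)(p-4)\ge p-4+b+D.
\]
Choose exactly $p-4+b+D$ of them. Each of the $\nu$ further vertices of the frame is adjacent to at least $p-4$ of the chosen apices. By Observation~\ref{count}(ii), some $p-4$ of these apices have $p-4$ common neighbours among those $\nu$ vertices. Observation~\ref{complete} now gives a $K_p$ model.

So in case (b) we may assume that fewer than $k$ pieces are narrow, and we discard them. In both cases, we now build models with $a$ apices each for as long as possible. Suppose that we get stuck with $k-\ell$ models, where $\ell\ge1$. More than $\ell_0(d+1)|X|$ pieces are still unused. Put $\Lambda=3d+2$. We claim:
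\begin{equation}\label{eq:live}
\parbox{0.85\textwidth}{\em If an unused piece contains a model of the $\nu$-grid whose roots are each adjacent to at least $\max\{\ell,a\}$ free apices, then it has at least $\Lambda\ell$ free apices.}
\end{equation}
Otherwise Observation~\ref{count}(ii) gives $a$ free apices with at least $\nu/(\Lambda a)^a\ge p$ common neighbours among the roots. Choose $I\subseteq V(H)$ of size $a$ with $H/I$ planar. Then $H_I$ can be drawn in a disc with its terminals on the boundary. Observations \ref{grid} and~\ref{complete} give another model, a contradiction.

Assume first that we are in case (a), or in case (b) with $\ell>\ell_0$. Every vertex of $R(U)$ is adjacent to at least $c-D-(k-\ell)a$ free apices. In case (a) this is at least $\ell a$. In case (b) it is at least $\ell a-D\ge\ell a/2\ge\max\{\ell,a\}$. By \eqref{eq:live}, every unused piece has at least $\Lambda\ell-d\ge2\ell(d+1)$ free apices in $X$.

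Contract each unused graph $U$ to a vertex. There are at least $|X|$ such vertices, so with the free vertices of $X$ they span a graph of average degree at least $2\ell(d+1)$. Lemma~\ref{dense}(iii) supplies the $\ell$ missing models.

There remains case (b) with $\ell\le\ell_0$. Consider an unused piece. If it has an $R_3(U)$-rooted model of the $\nu$-grid, then each root is adjacent to at least $c-3-(k-\ell)a\ge\ell a$ free apices. By \eqref{eq:live}, the piece then has at least $\Lambda\ell\ge p\ell+d$ free apices. Otherwise it contains a frame. Not being narrow, it has more than $c+b$ apices, and more than $b\ge p\ell+d$ of them are free.

Thus every unused piece has at least $p\ell$ free apices in $X$. Contract the unused graphs $U$ and apply Observation~\ref{count}(iii). We obtain a minor $J$ on the free vertices of $X$ that avoids the models already built. Either $J$ contains $K_{p\ell}$, or it has an edge for every unused piece. In the latter case its average degree is at least $2\ell_0(d+1)$. In both cases $J$ has an $\ell K_p$ minor.\qed

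\section{Proof of Theorem \ref{save}}\label{sec:save}

If $p\le7$, take $q=1$, $m=p$, and any $K_p$ model in $G''$. So let $p\ge8$, and put $h=s/3\ge2$. Consider the pairs
\[
(q_1,m_1)=(h,6),\qquad(q_2,m_2)=(2h-1,5),\qquad(q_3,m_3)=(3h,4).
\]
Each satisfies $q_i\le s\le q_i(m_i-3)$. Let $\Gamma_i$ consist of $q_iK_{m_i}$ and $sp$ isolated vertices, all of its vertices being terminals.

The graph $K_7$ embeds in the torus, and $K_6$ in the projective plane. Taking connected sums, we see that Lemma~\ref{rooting}(i) applies to $\Gamma_1$ and the orientable surface of genus $h$, and to $\Gamma_2$ and the sphere with $2h-1$ crosscaps. Lemma~\ref{rooting}(ii) applies to $\Gamma_3$. Let $j$ be the largest of the three integers obtained, and put
\[
\mu=6p(s+1),\qquad j'=j(\mu sp)^{sp}.
\]
Choose the corresponding graphs $F_1,F_2,F_3$ with at least $2j'$ vertices each. Take $\theta$ from Corollary~\ref{unavoid}. All these choices depend on $p$ only.

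Put $z=\min\{s,k\}(p-4)$, and define $u$ by $z+3u=k(p-4)+k_1$. Then $u\ge k_1/3\ge3d$. Also $u\ge k/(3s+3)$, so $|Z|\le\mu u$.

Let $Y_1$ be the set of vertices of $G'$ with at least $u$ neighbours in $X\setminus Z$. We have $|X|/u=O(\log k)$, and $G-Z$ has no $K_{p,p}$ subgraph. By Observation~\ref{count}(ii), $|Y_1|=O((\log k)^p)=O(k)$.

Starting from $Y\cup Y_1$, keep adding vertices of $G'$ that have at least $d$ neighbours in the current set. If the set ever doubled in size, it would induce a subgraph of average degree at least $d$. So we end with a set $Y_2$ of size at most $2|Y\cup Y_1|$ in which every other vertex of $G'$ has fewer than $d$ neighbours.

Let $G_2\subseteq G''$ be the union of the components of $G'-Y_2$ that have a $K_p$ minor. Then $\tau(G_2)\ge L'k-2|Y_1|>\theta$, if $L'$ is large enough. If $G_2$ has an $hK_p$ minor, we are done with $q=h$ and $m=p$. Otherwise it has some $F_i$ as a minor, by Corollary~\ref{unavoid}. As $F_i$ is subcubic, $G_2$ contains a subdivision of $F_i$.

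Let $R$ be the set of vertices of $G_2$ with at least $z+u$ neighbours in $Z$. Every other vertex of $G_2$ has degree in $G_2$ at least
\[
(z+3u)-(z+u)-u-d\ge2d.
\]
We claim that $G_2$ contains $j'$ disjoint paths from $R$ to the branch vertices of the subdivision. If not, some set $S$ of fewer than $j'$ vertices separates them from $R$. Let $B$ be the union of the components of $G_2-S$ that contain a branch vertex. Then $B\cap R=\emptyset$ and $|B|\ge j'>|S|$. So $G_2[B\cup S]$ has average degree at least $d$, contrary to Theorem~\ref{dec}(ii).

By Observation~\ref{count}(ii), some $j$ of these paths have first vertices with $z$ common neighbours in $Z$. Lemma~\ref{rooting} gives a model of $\Gamma_i$ in $G_2$ rooted at these vertices. By Observation~\ref{complete}, a copy of $K_{m_i}$, together with $p-m_i$ isolated vertices of $\Gamma_i$ and $p-m_i$ of the common neighbours, gives a $K_p$ model. Since $\min\{q_i,k\}(p-m_i)\le z$, we obtain $\min\{q_i,k\}$ disjoint such models.\qed

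\section{Tightness of the bounds}\label{sec:tight}

We use the construction of \cite[Section 8]{DKW}, whose embedded part is credited there to Mohar. The improvement comes from a sharper count of its connectivity and of the genus used by the models.

\begin{lemma}\label{construct}
For all integers $n,z\ge0$ there is a $(z+3)$-connected graph $G$ with $\tau(G)>n$ and the following property. If $G$ has $k$ disjoint $H$ models, then there are sets $I_1,\dots,I_k\subseteq V(H)$ with
\[
\sum_i|I_i|\le z\qquad\text{and}\qquad\sum_i\gamma(H/I_i)\le\gamma(H).
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be the orientable surface of genus $\gamma(H)$. Every graph of large enough face-width in $\Sigma$ has an $H$ minor \cite{RS7}, and deleting a vertex lowers the face-width by at most one. So a fine enough triangulation $G_0$ of $\Sigma$ is 3-connected and has $\tau(G_0)>n$.

Take a spanning tree of the dual of $G_0$, rooted at a face $f_0$. Process the other faces, each before its parent. To process $f$, let $e$ be the edge it shares with its parent. For each vertex $v$ on the current boundary of $f$ but not on $e$, add $z+3$ subdividing vertices to $e$ and join them to $v$. This can be done inside $f$ without crossings.

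Subdividing an edge and joining the new vertex to a vertex not on that edge preserves 3-connectivity. So the final graph $G_1$ is 3-connected, and it has $G_0$ as a minor. Let $C_0$ be the cycle of $G_1$ that bounds $f_0$. Every vertex $v$ off $C_0$ has $z+3$ neighbours that were created after it. To see this, consider an original face nearest to the root that has $v$ on its boundary.

Obtain $G$ by adding a clique $Z$ of order $z$ and joining it completely to $C_0$. Let $S$ be a set of at most $z+2$ vertices. If $Z\subseteq S$, then $G-S$ is connected because $G_1$ is 3-connected. Otherwise $(Z\cup V(C_0))\setminus S$ lies in one component of $G-S$. In any other component, a vertex created last would have $z+3$ neighbours in $S$. Thus $G$ is $(z+3)$-connected.

Given $k$ disjoint models, let $I_i$ consist of the vertices of $H$ whose branch sets in the $i$th model meet $Z$. Then $\sum_i|I_i|\le z$. Identify $Z$ to a vertex $x$, drawn in $f_0$, and contract all branch sets meeting $Z$ on to $x$. We obtain a minor, embedded in $\Sigma$, that consists of copies of the graphs $H/I_i$ sharing at most the vertex $x$. Genus is additive over blocks \cite{BHKY}, which gives the second inequality.
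\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{general}]
Take $z=(k-\gamma(H))a-1$ in Lemma~\ref{construct}. If $|I_i|<a$, then $H/I_i$ is non-planar. This happens for at most $\gamma(H)$ indices, so $k$ disjoint models would need $\sum_i|I_i|>z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tight}]
Let $H=K_p$ and $h=\gamma(K_p)$. By the Ringel--Youngs theorem, $h=\lceil(p-3)(p-4)/12\rceil$; see \cite{MT}. Suppose that the graph from Lemma~\ref{construct} has $k$ disjoint models. Put $x_i=p-3-|I_i|$ and $\gamma_i=\gamma(K_p/I_i)$. Then
\[
\sum_ix_i\ge k(p-3)-z\qquad\text{and}\qquad\sum_i\gamma_i\le h.
\]
If $x_i>0$, then $\gamma_i\ge1$. So if $p\le7$, or if some $I_i$ is empty, at most one $x_i$ is positive, and $\sum_ix_i\le p-3$. Otherwise $K_p/I_i=K_{x_i+4}$, and Euler's formula gives $x_i(x_i+1)\le12\gamma_i$ whenever $x_i>0$. For integers this implies both $x_i\le3\gamma_i$ and $x_i\le2\gamma_i+1$.

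For (i), take $z=k(p-3)-s-1$. Then $\sum_ix_i\ge s+1$, whereas the bounds above give $\sum_ix_i\le s$. So there is no $kK_p$ minor.

For (ii), take $z=\max\{0,k(p-3)-s\}$. If $z=0$, then all $I_i$ are empty and $kh\le h$, which is false. Otherwise $\sum_ix_i\ge s=3h$. But $\sum_ix_i\le\max\{p-3,2h+k\}<3h$.

For (iii), take $z=0$, so that there is no $2K_p$ minor. There is a connected graph of minimum degree $\Omega(p\sqrt{\log p})$ with no $K_p$ minor \cite{Kos,Tho}. Attach a copy of it at every vertex, identifying one vertex of the copy with that vertex. Every $K_p$ model restricts to a $K_p$ model in a single block, so there is still no $2K_p$ minor.

For the last assertion, let $k$ be large and put $g=\lfloor\log k/(2\log(2d))\rfloor$. By Erd\H{o}s and Sachs \cite{ES}, there is a $2d$-regular graph of girth at least $g$ with at most $4(2d)^g\le4\sqrt k$ vertices. Let $J$ be a disjoint union of copies of it with $kg/(4p)\le|J|\le kg/(2p)$. Join $J$ completely to a clique $Z$ of order $z=\lceil k(p-\frac52)\rceil$. The resulting graph is $z$-connected.

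Every $K_p$ model has at least $p-2$ vertices in $Z$ or contains a cycle of $J$. So the number of disjoint models is at most
\[
\frac z{p-2}+\frac{|J|}g\le k-\frac k{2p-4}+1+\frac k{2p}<k.
\]
On the other hand, deleting at most $|J|/4$ vertices from $J$ leaves at least $d|J|/2$ edges, and hence a $K_p$ minor. Thus $\tau>|J|/4=\Omega_p(k\log k)$.
\end{proof}

\end{document}
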